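\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.3cm]{geometry}
\usepackage{amsfonts,amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\K{\mathbb K}
\newcommand\N{\mathbb N}
\newcommand\Q{\mathbb Q}
\newcommand\Ascr{\mathscr A}
\newcommand\Dscr{\mathscr D}
\newcommand\Gscr{\mathscr G}
\newcommand\Hscr{\mathscr H}
\newcommand\Iscr{\mathscr I}
\newcommand\Jscr{\mathscr J}
\newcommand\Kscr{\mathscr K}
\newcommand\Oscr{\mathscr O}
\newcommand\ag{\mathfrak a}
\newcommand\cg{\mathfrak c}
\newcommand\mg{\mathfrak m}
\newcommand\pg{\mathfrak p}
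\newcommand\qg{\mathfrak q}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\newcommand\hra{\hookrightarrow}

\begin{document}

\begin{center}
{\bf\LARGE Proper Legendrian embeddings of singular spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.6cm}

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
Alarc\'on, Forstneri\v c and L\'opez proved a Runge theorem for proper Legendrian embeddings of open Riemann surfaces in the standard contact space $(\C^{2n+1},\eta)$. We extend it to Stein spaces and affine schemes $X$ of dimension at most $n$, with arbitrary singularities, and to the equation $F^*\eta=\alpha$ for an arbitrary K\"ahler differential $\alpha$ on $X$. The range $\dim X\le n$ is optimal. In the affine case the embeddings are algebraic. We deduce an intrinsic characterization of the closed, possibly singular, Legendrian subvarieties of $\C^{2n+1}$. For singular curves, all obstructions to embedding and approximation turn out to be local.

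\vspace*{0.1cm}
\noindent{\bf Keywords}\hspace*{0.1cm} Stein space, affine scheme, Legendrian singularity, Runge approximation.

\vspace*{0.1cm}
\noindent{\bf MSC (2020):}\hspace*{0.1cm} 53D10, 32C22, 32E30, 32Q56, 14R10.}
\end{quote}

\section{Introduction and main results}\label{sec:intro}

Let $(x,y,z)$ be the coordinates on $\C^{2n+1}=\C^n\times\C^n\times\C$, and put
\[
\eta=dz+\sum_{j=1}^n x_j\,dy_j,\qquad \omega_0=\sum_{j=1}^n dx_j\wedge dy_j .
\]
A reduced subvariety of $\C^{2n+1}$ is {\em isotropic} if $\eta$ vanishes on its regular locus, and {\em Legendrian} if in addition it has pure dimension $n$. As in \cite{AFL}, isotropic curves are called Legendrian for every $n$. We write maps to $\C^{2n+1}$ as $F=(g,z)$, where $g=(x,y)$ is the Lagrange projection.

Alarc\'on, Forstneri\v c and L\'opez \cite[Theorem 1.1]{AFL} showed that a holomorphic Legendrian curve on a compact Runge domain in an open Riemann surface is a limit of proper Legendrian embeddings of the whole surface. Moreover, a prescribed pair of components can be made proper. Forstneri\v c and L\'arusson \cite{FL1} then obtained a parametric Oka principle for immersed curves, and Svetina \cite{Sv} added jet interpolation and Carleman approximation. For curves in $\mathbb{CP}^3$, see \cite{Br,AFLa}. In higher dimension, Forstneri\v c and L\'arusson \cite{FL2} found proper isotropic embeddings of Stein manifolds $X$ in $\mathbb P(T^*Z)$, where $Z$ is Stein with the density property and $\dim Z\ge2\dim X$. The source is smooth in all these results. On the other hand, the Legendrian varieties met in practice, such as conormal varieties, are usually singular. Their local theory was developed by Givental \cite{Gi}.

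In this paper the source $X$ is a Stein space of finite embedding dimension, or an affine scheme of finite type over $\C$. It need not be reduced. The word {\em regular}, applied to a map or a form, means holomorphic in the first case and algebraic in the second. We denote by $\Omega_X^p$ the sheaves of K\"ahler differentials. On a singular Legendrian variety, $\eta$ induces a torsion section of $\Omega^1_X$ which need not be zero. It is therefore natural to study the equation
\begin{equation}\label{eq:pfaff}
F^*\eta=\alpha,
\end{equation}
and we shall do so for an arbitrary regular section $\alpha$ of $\Omega^1_X$.

\begin{definition}\label{def:formal}
A {\em formal solution} of \eqref{eq:pfaff} is a $2n$-tuple $\theta=(\phi_1,\dots,\phi_n,\psi_1,\dots,\psi_n)$ of regular sections of $\Omega^1_X$ such that:
\begin{enumerate}[\rm (a)]
\item $\alpha$ and the components of $\theta$ generate $\Omega^1_X$;
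\item $d\alpha=\sum_j\phi_j\wedge\psi_j$ in $\Omega^2_X$;
\item no nonconstant holomorphic disk in $X$ pulls $\theta$ back to zero.
\end{enumerate}
A holomorphic solution $F=(g,z)$ of \eqref{eq:pfaff} on an open set is {\em admissible} (for $\theta$) if $dg=\gamma\theta$ for a null-homotopic holomorphic map $\gamma$ to $\Sp(2n,\C)$.
\end{definition}

If an immersion $F$ solves \eqref{eq:pfaff} and $g$ has discrete fibres, then $dg$ is a formal solution. Conversely, admissible solutions are immersions of this kind. Condition (c) is automatic if $\theta$ alone generates $\Omega^1_X$. It also follows from (a) if $X$ is reduced and $\alpha$ is torsion, because torsion forms vanish on a resolution of singularities, and hence on all disks. On manifolds, admissibility of immersions $g$ is a topological condition; see Remark \ref{rem:top}.

Our main result is the following.

\begin{theorem}[Runge approximation by proper embeddings]\label{th:main}
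Let $X$ be a Stein space or an affine scheme of dimension $d$, where $1\le d\le n$. Let $\alpha$ be a regular section of $\Omega^1_X$, $\theta$ a formal solution of \eqref{eq:pfaff}, and $K\subset X$ a holomorphically convex compact set, possibly empty. Then every admissible solution near $K$ can be approximated on $K$ by proper regular embeddings $\wt F\colon X\hra\C^{2n+1}$ with $\wt F^*\eta=\alpha$. Furthermore:
\begin{enumerate}[\rm (i)]
\item In the Stein case, $d+1$ prescribed components of $\wt F$ can be made to form a proper map, provided that $d$ of them are among the $x_j,y_j$ and have distinct indices $j$.
\item In the affine case, $\wt F$ can be chosen such that every $d$ of its components form a finite map.
\end{enumerate}
\end{theorem}

For $d=1$ the proviso in (i) holds for every pair of components. The hypothesis $d\le n$ cannot be weakened. For $n<d\le2n$, a ball in a $d$-dimensional linear subspace of $\{z=0\}$, with the form induced by $\eta$, has a formal solution. Nevertheless we have the following obstruction.

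\begin{proposition}\label{pr:sharp}
Let $D\subset\C^d$ be a bounded domain with $d>n$, and let $\alpha$ be a holomorphic $1$-form near $\overline D$. No holomorphic map $F\colon D\to\C^{2n+1}$ with $F^*\eta=\alpha$ is proper.
\end{proposition}

\begin{proof}
The antilinear isometry $\jmath(x,y)=(-\bar y,\bar x)$ satisfies $\omega_0(a,\jmath a)=|a|^2$. If $dg_p$ is injective, its image $L$ meets $\jmath L$ nontrivially, so $L$ contains unit vectors $a$ and $\jmath a$. The bounded form $d\alpha=g^*\omega_0$ has the value $1$ on their preimages. Hence, whether $dg_p$ is injective or not, there is a unit vector $\tau$ with $|dg_p\tau|\le C$, where $C$ is independent of $p$. By \eqref{eq:pfaff} we get $|dF_p\tau|\le C'(1+|F(p)|^2)^{1/2}$. For a large constant $C''$, the Levi form of $\log(1+|F(p)|^2)-C''|p|^2$ thus has a negative eigenvalue everywhere. If $F$ were proper, this function would attain a minimum.
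\end{proof}

Theorem \ref{th:main} with $K=\varnothing$ immediately gives the following characterization.

\begin{corollary}\label{co:char}
A reduced Stein space (affine scheme) $X$ of pure dimension $n$ is isomorphic to a closed analytic (algebraic) Legendrian subvariety of $\C^{2n+1}$ if and only if $\Omega^1_X$ has regular generators $\alpha,\phi_1,\dots,\phi_n,\psi_1,\dots,\psi_n$ such that $\alpha$ is torsion and $d\alpha=\sum_j\phi_j\wedge\psi_j$.
\end{corollary}

When $X$ is smooth, which is the case asked about in \cite[Problem 1.7]{AFL}, the condition says that $TX$ is isomorphic to a Lagrangian subbundle of $X\times\C^{2n}$. For curves no global condition remains.

\begin{corollary}\label{co:curves}
Let $X$ be a reduced Stein or affine curve, each of whose germs is isomorphic to a Legendrian curve germ in $\C^{2n+1}$. Every holomorphic Legendrian immersion near a holomorphically convex compact set $K\subset X$ can be approximated on $K$ by proper regular Legendrian embeddings $X\hra\C^{2n+1}$ satisfying {\rm (i)} or {\rm (ii)}, respectively.
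\end{corollary}

This applies, for instance, to all curves with weighted homogeneous planar singularities, since such a germ lifts to $\C^3$ by $z=cxy$ for a suitable constant $c$. For smooth Stein curves it is \cite[Theorem 1.1]{AFL}, once the given curve has been made an immersion by \cite[Lemmas 4.3 and 4.4]{AFL}.

Formal solutions always exist when $n$ is large. This yields a contact counterpart of the embedding theorems of Narasimhan \cite{Na} and Sch\"urmann \cite{Sch}. Put
\[
X_k=\{p\in X:\dim T_pX-\tfrac12\operatorname{rank}d\alpha_p\ge k\}.
\]

\begin{corollary}\label{co:bound}
If $n\ge\dim X\ge1$ and $n\ge k+\lfloor\frac12\dim X_k\rfloor$ whenever $X_k\neq\varnothing$, then \eqref{eq:pfaff} is solved by a proper regular embedding $X\hra\C^{2n+1}$.
\end{corollary}

In particular, a contact form, or a primitive of a symplectic form, on a Stein or affine manifold of dimension $d$ is induced by a proper regular embedding in $\C^{2d+1}$. By Proposition \ref{pr:sharp}, this dimension cannot be lowered even for the ball.

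We prove Theorem \ref{th:main} by thickening $X$ to a contact manifold (Section \ref{sec:prelim}) and constructing Darboux coordinates along $X$, one function at a time (Section \ref{sec:runge}). Replacing forms by exact ones in succession is the idea of Gromov and Eliashberg \cite{GE,Gr}. Darboux charts around Legendrian curves were found by Alarc\'on and Forstneri\v c \cite{AF}. In our situation each new function must be a first integral of the foliation defined by the previous ones, and $X$ may be singular or tangent to its leaves. The tool for this is a Poincar\'e lemma along any subspace that meets the leaves discretely (Section \ref{sec:poincare}). Injectivity and properness are arranged in Section \ref{sec:proper}, and Corollaries \ref{co:curves} and \ref{co:bound} are proved in Section \ref{sec:formal}.

Our method does not answer the following question.

\begin{problem}
Let $X$ be a Stein manifold with $n<\dim X\le2n$. Does a formal solution of \eqref{eq:pfaff} imply the existence of a (not necessarily proper) immersion with $F^*\eta=\alpha$?
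\end{problem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
We regard $X$ as a closed subspace of a Euclidean space with coordinates $u=(u_i)$; see \cite{Na,Wi}. Approximation on $K$ refers to the canonical Fr\'echet topology on some neighborhood of $K$. We use Cartan's Theorems A and B freely. We also use that the regular sections of a coherent sheaf are dense in its holomorphic sections over a Stein Runge domain. In the affine case this follows from the Oka--Weil theorem, since finitely many regular sections generate the associated analytic sheaf.

\subsection{Symplectic transformations}
Let $\omega$ be an alternating form on a module, and suppose that $\omega(v,w)=\omega(v',w)=1$. Put $\zeta=v'-v$ and
\begin{equation}\label{eq:eichler}
S(a)=\omega(a,w)\zeta+\omega(a,\zeta)w-\omega(v,\zeta)\,\omega(a,w)w .
\end{equation}
Then $S^2=0$, and $1+tS$ preserves $\omega$ for every $t$. The {\em Eichler transformation} $1+S$ takes $v$ to $v'$. It fixes $w$, and more generally every vector orthogonal to $\zeta$ and $w$.

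The form $\eta$ is preserved by the Legendre maps $(x_j,y_j,z)\mapsto(-y_j,x_j,z+x_jy_j)$ and by the shears
\begin{equation}\label{eq:shear}
(x,y,z)\longmapsto\big(x+\nabla\Pi(y),\,y,\,z-\Pi(y)\big),
\end{equation}
where $\Pi$ is a polynomial. Every linear symplectic map of $\C^{2n}$ also lifts to a polynomial automorphism preserving $\eta$. All these maps preserve admissibility. A {\em Lagrangian projection} of $F$ is a map to $\C^n$ obtained by choosing one of $x_j,y_j$ for each $j$.

\begin{lemma}\label{lem:discrete}
Let $F$ be an admissible solution. After composing $F$ with a polynomial automorphism that preserves $\eta$ and is arbitrarily close to the identity, a given Lagrangian projection has discrete fibres. Near a given compact set this can be achieved for all of them at once.
\end{lemma}

\begin{proof}
By the Legendre maps we may assume that the projection is $x$. Apply \eqref{eq:shear} with $\deg\Pi\le2n+1$. The gradient of such a $\Pi$ is arbitrary at any $n+1$ points. Consider the $(n+1)$-tuples of points of $X$ with distinct values of $y$ and equal values of $x+\nabla\Pi(y)$. For almost every $\Pi$ they form a set of dimension at most $(n+1)d-n^2\le n$. Since $g$ has discrete fibres, a curve in a fibre of $x+\nabla\Pi(y)$ would give an $(n+1)$-dimensional set of such tuples. This proves the first assertion. The second follows because discreteness of the fibres near a compact set is stable under small perturbations.
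\end{proof}

\subsection{The contact thickening}
Congruences of forms modulo an ideal are understood coefficientwise.

\begin{lemma}\label{lem:thick}
There is a Stein (affine) manifold $W$ of dimension $2n+1$ containing $X$ as a closed subspace, with ideal sheaf $\Iscr$, and a regular coframe $(\beta,\vartheta)$ on $W$ which induces $(\alpha,\theta)$ and satisfies $d\beta\equiv\vartheta^*\omega_0$ mod $\Iscr$.

If $F$ is admissible near $K$, with $dg=\gamma\theta$, then $F$ and $\gamma$ extend to a neighborhood of $K$ in $W$ so that $F$ is locally biholomorphic and
\begin{equation}\label{eq:extension}
F^*\eta\equiv\beta,\qquad dg\equiv\gamma\vartheta\pmod\Iscr .
\end{equation}
\end{lemma}

\begin{proof}
We use the following fact, valid on any manifold containing $X$. The $\Oscr$-linear map $d\colon\Iscr\Omega^{p-1}\to\Omega^p/\Iscr\Omega^p$ has as its image the kernel of the projection to $\Omega^p_X$.

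Write $(\theta_0,\dots,\theta_{2n})=(\alpha,\theta)$, and extend these forms to the $u$-space. Choose regular functions $c_{ij}$ with $du_i=\sum_jc_{ij}\theta_j$ in $\Omega^1_X$. Add coordinates $v_0,\dots,v_{2n}$, identify $X$ with $X\times\{0\}$, and put $\vartheta_j=\theta_j+dv_j$. By the fact above, there are sections $f_i$ of $\Iscr$ with $df_i\equiv du_i-\sum_jc_{ij}\vartheta_j$. The forms $df_i$ and $\vartheta_j$ make up a coframe along $X$. Hence, near $X$, the set $\{f=0\}$ is a manifold with coframe $\vartheta_0,\dots,\vartheta_{2n}$. Put $\vartheta=(\vartheta_1,\dots,\vartheta_{2n})$.

By Definition \ref{def:formal}(b), there is a section $\sigma$ of $\Iscr\Omega^1$ with $d\sigma\equiv\vartheta^*\omega_0-d\vartheta_0$. Set $\beta=\vartheta_0+\sigma$. Take for $W$ a small Stein neighborhood \cite{Siu}, or a small principal open neighborhood, of $X$ in $\{f=0\}$.

For the last assertion, extend $F$ arbitrarily, and extend $\gamma$ using a holomorphic neighborhood retraction onto $\Sp(2n,\C)$. Adding sections of $\Iscr$ to $g$, and then to $z$, gives \eqref{eq:extension}. It follows that $dF$ is invertible along $X$.
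\end{proof}

\section{A Poincar\'e lemma along a subspace}\label{sec:poincare}

In this section $A$ is a commutative $\Q$-algebra, not necessarily Noetherian, $I$ is a finitely generated ideal, and $\cg$ is another ideal. We assume that there is an integer $c_0$ such that, in both $A$ and $A/\cg$,
\begin{equation}\label{eq:BS}
f^2\in\ag^{2(m+c_0)}\ \Longrightarrow\ f\in\ag^m
\end{equation}
for all $m$ and all finitely generated ideals $\ag\supset I$. The ring of regular functions on a Stein or affine manifold has this property by the Brian\c con--Skoda theorem \cite{BS}. That theorem says that in $\Oscr_{\C^N,0}$ the integral closure of $\ag^{m+N-1}$ lies in $\ag^m$.

Let $D_1,\dots,D_k$ be commuting derivations of $A$ preserving $\cg$. Let $\Dscr$ be the ring of formal differential operators $\sum a_\sigma D^\sigma$, with $a_\sigma\in A$. By a {\em module} we mean a left $\Dscr$-module which is free over $A$. An element killed by all $D_j$ is called {\em flat}.

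A prime $\pg\supset I$ with residue field $\kappa(\pg)$ has a Taylor homomorphism
\[
\tau_\pg\colon A\to\kappa(\pg)[[t_1,\dots,t_k]],\qquad f\mapsto\sum_\sigma (D^\sigma f)(\pg)\,t^\sigma/\sigma! .
\]
We call $(D_1,\dots,D_k)$ {\em transversal} if the ideals generated by $\tau_\pg(I)$ have colength at most some $\mu$ independent of $\pg$. By Nakayama's lemma, an ideal $\qg$ has colength at most $\mu$ if and only if $\qg+(t)^{\mu+1}$ does. So the bound at $\pg$ means that one of finitely many minors, formed from derivatives of the generators of $I$, is nonzero at $\pg$. We assume transversality for the rest of the section.

The first lemma rests on Boardman's Jacobian extensions \cite{Bo}.

\begin{lemma}\label{lem:strata}
There are finitely generated ideals $\ag_0,\dots,\ag_l=A$ containing $I$, with $\sqrt{\ag_0}=\sqrt I$, and with the following property. For each $i<l$ there are $h_1,\dots,h_k\in\ag_i$ whose Jacobian $J=\det(D_ah_b)$ satisfies $\ag_{i+1}\subset\sqrt{\ag_i+(J)}$.
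\end{lemma}

\begin{proof}
Let $\Hscr_0$ be a finite set of generators of $I$. Let $\Hscr_{j+1}$ consist of $\Hscr_j$ and all minors of its Jacobian matrix. Fix a prime $\pg\supset I$, and let $\qg_j$ be the ideal generated by $\tau_\pg(\Hscr_j\cap\pg)$.

Suppose that the linear parts of these generators have rank $r<k$, and choose $r$ generators with independent linear parts. On their common zero set, the other generators have a least order $o$ with $2\le o<\infty$. Some minor of size $r+1$ has order $o-1$ there, so it belongs to $\qg_{j+1}\setminus\qg_j$. Since $\qg_0$ has colength at most $\mu$, the rank is $k$ for $j=\mu$. Thus, with $\Hscr=\Hscr_{\mu+1}$, every set $\Hscr\cap\pg$ contains $k$ elements whose Jacobian lies in $\Hscr\setminus\pg$.

List the sets $\Hscr\cap\pg$, for $\pg\supset I$, as $T_0,\dots,T_{l-1}$ in order of nondecreasing cardinality. Let $b_i$ be the product of the elements of $\Hscr\setminus T_i$. A prime containing $(I,b_0,\dots,b_{i-1})$ has $\Hscr\cap\pg=T_j$ with $j\ge i$. If it does not contain $b_i$, then $T_j\subset T_i$, and so $j=i$. Put
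\[
\ag_i=(I,b_0,\dots,b_{i-1},b_iT_i)\quad(i<l),\qquad \ag_l=(I,b_0,\dots,b_{l-1})=A.
\]
Then $\ag_i$ has the same radical as $(I,b_0,\dots,b_{i-1})$. Let $h_1,\dots,h_k$ be the $k$ elements of $T_i$ found above, multiplied by $b_i$. Their Jacobian lies in no prime which contains $\ag_i$ and omits $b_i$.
\end{proof}

For a $k$-tuple $r=(r_j)$ in a module, write $\delta r=(D_ir_j-D_jr_i)_{i,j}$.

\begin{lemma}\label{lem:cross}
Let $\ag\supset I$ be finitely generated, let $h_1,\dots,h_k\in\ag$ have Jacobian $J$, and let $M$ be a module. For every $m\ge1$ there is an $N$ with the following property. If $\delta r=0$ and $r_j\in(\ag^N+(J^N))M$ for all $j$, then there is $v\in\ag M$ with $D_jv-r_j\in\ag^mM$ for all $j$. If all $r_j$ lie in $\cg M$, we can also take $v\in\cg M$.
\end{lemma}

\begin{proof}
First invert $J$. Let $\partial_1,\dots,\partial_k$ be the combinations of the $D_j$ with $\partial_ih_j=\delta_{ij}$; they commute. For any $k$-tuple $r$, let $\rho_i$ be the same combinations of the $r_j$, and put
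\[
Lr=\sum_{s=0}^{m-1}\frac{(-1)^s}{(s+1)!}\sum_{i_0,\dots,i_s}h_{i_0}\cdots h_{i_s}\,\partial_{i_1}\cdots\partial_{i_s}\rho_{i_0}.
\]
The derivative of this sum telescopes, up to derivatives of $\partial_i\rho_j-\partial_j\rho_i$. We obtain
\begin{equation}\label{eq:homotopy}
D_jLr=r_j+L_j'r+L_j''\delta r,
\end{equation}
where $L'_j,L''_j$ are differential operators and the coefficients of $L'_j$ lie in $(h)^m$. This is a universal identity over the domain $\Q[D^\sigma h_j][1/J]$. Composing on the right with a high power of $J$ clears all denominators, and the resulting identity holds in $M$.

Let $N=2N'+1$ be large, and write $r=J^Np+q$ with $q_j\in\ag^NM$. Put $v=(LJ^N)p\in\ag M$. We have $\delta(J^Np)=J^{2N'}p'$, where $p'=J\,\delta p+N\,DJ\wedge p$. So \eqref{eq:homotopy} gives
\[
D_jv-r_j=-q_j+(L_j'J^N)p+(L''_jJ^{N'})(J^{N'}p').
\]
The first two terms lie in $\ag^mM$. Since $J^{2N'}p'=-\delta q$, the squares of the coordinates of $J^{N'}p'$ lie in $\ag^{2N'}$. By \eqref{eq:BS}, these coordinates lie in $\ag^{N'-c_0}$. The order of $L''_j$ is independent of $N$, so the last term also lies in $\ag^mM$ when $N$ is large.

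If $r\equiv0$ mod $\cg$, then $J^Np\equiv-q$. By \eqref{eq:BS} in $A/\cg$, the coordinates of $J^{N'+1}p$ lie in $\ag^{N'-c_0}+\cg$. Hence $v=(LJ^{N'})(J^{N'+1}p)$ lies in $\ag^{m+1}M+\cg M$, and we may discard its first summand.
\end{proof}

\begin{proposition}\label{pr:poincare}
Let $m\ge1$.
\begin{enumerate}[\rm (a)]
\item If $r$ is a $k$-tuple in a module $M$ and $\delta r=0$, then there is $v\in M$ with $D_jv-r_j\in I^mM$ for all $j$. If all $r_j$ lie in $\cg M$, we can take $v\in\cg M$.
\item There is an operator $P\in1+\sum_j\Dscr D_j$ with $D_jP\in I^m\Dscr$ for all $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:strata} and \ref{lem:cross} and descending induction on $i$, the equations in (a) can be solved modulo every power of $\ag_i$. The case $i=0$ is (a). For (b), apply (a) to $M=\sum_j\Dscr D_j$ and $r_j=D_j$, and put $P=1-v$.
\end{proof}

\section{Runge approximation by admissible solutions}\label{sec:runge}

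This section is devoted to the following result.

\begin{theorem}\label{th:runge}
Under the hypotheses of Theorem \ref{th:main}, every admissible solution $F$ near $K$ can be approximated on $K$ by admissible solutions which are defined near any given compact set (in the Stein case), or are regular on $X$ (in the affine case).
\end{theorem}

By Lemma \ref{lem:discrete} we may assume that all Lagrangian projections of $F$ have discrete fibres near $K$. Take $W$ and the extensions of $F$ and $\gamma$ from Lemma \ref{lem:thick}. Choose a Stein Runge neighborhood $U\subset W$ of $K$ on which they are defined, and each component of which meets $X$. We take $U$ so small that the fibres just mentioned have bounded multiplicity on $X\cap U$. If $K$ is empty, let $U=\varnothing$.

In the Stein case, replace $W$ by a large relatively compact Stein Runge domain, and $X$ by its intersection with this domain. In both cases the ideal $I=\Iscr(W)$ is then finitely generated.

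\subsection{A ring of approximating sequences}
The equations below can be solved only modulo powers of $I$, and the power needed at one step depends on the later steps. We avoid this bookkeeping by working with sequences.

Fix a free ultrafilter on $\N$. The words {\em almost all} and {\em limit} refer to it, and sequences which agree for almost all indices are identified. Let $\Ascr$ be the ring of sequences $(f_\nu)$ of regular functions on $W$ which have a limit in $\Oscr(U)$. By Montel's theorem, this means that on each compact subset of $U$ almost all $f_\nu$ have a common bound.

\begin{lemma}\label{lem:ring}
{\rm (a)} Let $\mathscr E\to\mathscr F$ be an epimorphism of coherent sheaves on $W$. Suppose that regular sections $t_\nu$ of $\mathscr F$ converge on $U$ to the image of a holomorphic section $s$ of $\mathscr E$. Then they lift to regular sections converging on $U$ to $s$.

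{\rm (b)} There is an integer $c_0$ with the following property. Let $f,a_1,\dots,a_q\in\Ascr$. Assume that $|f_\nu|/|a_\nu|^{m+c_0}$ is locally bounded on $W$ for almost all $\nu$, and that on each compact subset of $U$ almost all of these quotients have a common bound. Then $f\in(a_1,\dots,a_q)^m$.
\end{lemma}

\begin{proof}
(a) By the open mapping theorem there are holomorphic lifts on $U$ which converge to $s$. Each differs from a regular lift by a section of the kernel, and we approximate this section by a regular one.

(b) We use Skoda's division theorem \cite{Sk} in the following form. Let $\varphi$ be plurisubharmonic on a pseudoconvex domain in $\C^N$, and let $j\ge N+2$. Then a holomorphic function $f$ can be written as $\sum a_ih_i$, with holomorphic $h_i$ and
\[
\int|h|^2|a|^{-2(j-1)}e^{-\varphi}\le C_N\int|f|^2|a|^{-2j}e^{-\varphi},
\]
provided that the right hand side is finite.

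Pull the data back by a holomorphic retraction to a pseudoconvex domain $\wt U\subset\C^N$ containing $U$ as a closed submanifold, and put $c_0=N+1$. Exhaust $\wt U$ by relatively compact pseudoconvex Runge domains $\wt U_j$. There are constants $C_j$ and indices $j(\nu)\to\infty$ such that the $\nu$-th quotient is at most $C_j$ on $\wt U_j$ for all $j\le j(\nu)$. Choose $\varphi$ with $\sum_jC_j^2\int_{\wt U_j\setminus\wt U_{j-1}}e^{-\varphi}<\infty$. Applying Skoda's theorem $m$ times on $\wt U_{j(\nu)}$, we get
\[
f_\nu=\sum_{|\sigma|=m}a_\nu^\sigma h_{\sigma,\nu},
\]
where on each compact set almost all $h_{\sigma,\nu}$ have a common bound.

By the Brian\c con--Skoda theorem, the same equation has a regular solution on $W$. The two solutions differ by a relation among the $a_\nu^\sigma$. Approximating it on $U\cap\wt U_{j(\nu)-1}$ by a regular relation gives a solution in $\Ascr$.
\end{proof}

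By (a), an element of $\Ascr$ lies in $I^m\Ascr$ if and only if almost all of its terms lie in $I^m$. Put
\[
A=\Ascr\Big/\bigcap_mI^m\Ascr .
\]
Taking limits gives an epimorphism $A\to\Oscr(U)$, whose kernel we call $\cg$. We write $I$ also for $IA$. Condition \eqref{eq:BS} holds in $A$ by (b), and it holds in $A/\cg=\Oscr(U)$ as well. Vector fields and forms {\em over $A$} are those with coefficients in $A$ with respect to a fixed regular frame on $W$. Such vector fields act on $A$ and preserve $\cg$.

We shall often use the following {\em diagonal argument}. Let $f^{(1)},f^{(2)},\dots$ be tuples in $\Ascr$ with the same limit. Suppose that almost all terms of $f^{(m)}$ satisfy the first $m$ conditions on some list. Then $f_\nu=f_\nu^{(m(\nu))}$, where $m(\nu)\to\infty$ slowly enough, has the same limit and satisfies each condition for almost all $\nu$. For example, the elements of $1+(I\cap\cg)$ are units in $A$. Likewise, if $M$ has finite rank and $r_j\in\cg M$, then Proposition \ref{pr:poincare}(a) yields an {\em exact} solution $v\in\cg M$.

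\subsection{General position}
The ultrapower $\K$ of $\C$ is an uncountable algebraically closed field. A {\em generalized point} is a sequence $p=(p_\nu)$ in $X$. Taylor expansion in local coordinates at the points $p_\nu$ gives a homomorphism from $A$ to a power series ring $\wh\Oscr_p$ in $2n+1$ variables over $\K$. It is compatible with differentiation. Let $\mg$ be the maximal ideal of $\wh\Oscr_p$.

Suppose that finitely many elements of $A$ have no common zero at any generalized point, and that their limits have no common zero on $X\cap U$. By Lemma \ref{lem:ring}(b) with $f=1$, they generate the unit ideal together with $I$. Hence we have the following criterion.
\begin{itemize}
\item[$(*)$] Commuting vector fields over $A$ are transversal if one colength bound $\mu$ holds at all generalized points and, for their limits, at all points of $X\cap U$.
\end{itemize}

Let $D_1,\dots,D_k$ be commuting transversal vector fields over $A$ which are part of a frame, and let $M$ be a module of finite rank. At a generalized point $p$, the $D_j$ are formal coordinate fields, and $M\otimes\wh\Oscr_p$ has a flat basis. Let $\Jscr^r_p$ be the $\K$-vector space of $r$-jets of flat elements of $M\otimes\wh\Oscr_p$. We call a set of such elements {\em thin} if, for some $r$, their $r$-jets lie in an algebraic subset of $\Jscr_p^r$ of codimension greater than $d$.

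\begin{lemma}\label{lem:generic}
Let $Q_1,Q_2,\dots$ be differential polynomials over $A$ in the coordinates of $v\in M$. Assume that, at every generalized point $p$, the flat formal elements $v$ with $Q_i(v)(p)=0$ for all $i$ form a thin set. Then there are a flat $v\in\cg M$ and an integer $l$ such that $Q_1(v),\dots,Q_l(v)$ have no common zero at any generalized point.
\end{lemma}

\begin{proof}
Choose increasing integers $r_l$ bounding the orders of $Q_1,\dots,Q_l$. Let $B_l(p)\subset\Jscr_p^{r_l}$ be the common zero set of these polynomials. Its codimension is nondecreasing in $l$.

For fixed $p$, this codimension eventually exceeds $d$. Indeed, let $C\subset\Jscr^r_p$ be the algebraic set given by thinness. If no $B_l(p)$ projects into $C$, there is an equation $\chi$ of $C$ such that every finite part of the system $t\chi=1$, $Q_1=Q_2=\dots=0$ is solvable. The Nullstellensatz in countably many variables holds over the uncountable field $\K$. So the whole system is solvable, contrary to the choice of $C$.

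Given $l$ and $m\ge r_l$, take $P$ from Proposition \ref{pr:poincare}(b). Multiply the basis elements of $M$ by all monomials of degree at most $r_l+\operatorname{ord}P$ in the coordinates of a Euclidean space containing $W$, and apply $P$. Call the results $v_1,\dots,v_N$. They are flat modulo $I^m$, and $P$ fixes flat formal elements. Hence, for every $p$, their $r_l$-jets lie in $\Jscr_p^{r_l}$ and span it. So the codimension of $B_l(p)$ equals that of
\begin{equation}\label{eq:badc}
\Big\{c\in\K^N: Q_i\Big(\sum_jc_jv_j\Big)(p)=0\ \text{ for all } i\le l\Big\}.
\end{equation}
Dimension is a constructible function of the coefficients of a polynomial system. Therefore this codimension also equals, for almost all $\nu$, that of the corresponding subset of $\C^N$ defined at $p_\nu$ by the $\nu$-th terms.

It follows that one $l$ works for all $p$. Otherwise a diagonal sequence would give a single $p$ with $\operatorname{codim}B_l(p)\le d$ for every $l$.

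Fix this $l$, and let $m\ge r_l$. For almost all $\nu$, the $\nu$-th version of \eqref{eq:badc} has codimension greater than $d=\dim X$ at every point of $X$. The union of these sets over $X$ has measure zero in $\C^N$. Choosing $c_\nu\to0$ outside it, we get $v\in\cg M$ which is flat modulo $I^m$ and has the required nonvanishing property. The diagonal argument in $m$ finishes the proof.
\end{proof}

Thinness will come from the next observation.

\begin{lemma}\label{lem:arcs}
Let $0\ne h\in\K[[w_1,\dots,w_q]]$, where $q\ge2$. In the space of $r$-jets of formal arcs $c(t)=(t,c_2(t),\dots,c_q(t))$ through $0$, the codimension of the condition $h\circ c\equiv0$ mod $t^{r+1}$ tends to infinity with $r$.
\end{lemma}

\begin{proof}
Divide $h$ by a power of $w_1$, and change $w_2,\dots,w_q$ linearly. We may then assume that $h$ is a unit or a Weierstrass polynomial of degree $\mu$ in $w_2$. In the first case there are no such arcs. In the second, fix $c_3,\dots,c_q$ and factor $h\circ c=\prod_{i=1}^\mu(c_2-a_i)$, with Puiseux series $a_i$. One factor has order greater than $r/\mu$. This leaves finitely many choices for the first $\lfloor r/\mu\rfloor$ coefficients of $c_2$.
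\end{proof}

\subsection{Proof of Theorem \ref{th:runge}}
We use the components $(x^0,y^0,z^0)$ of $F$ as local coordinates on $U$. Consider the frame
\begin{equation}\label{eq:limitframe}
e_0^0=\partial_{z^0},\qquad e_j^0=\partial_{x_j^0},\qquad f_j^0=\partial_{y_j^0}-x_j^0\partial_{z^0}\qquad(1\le j\le n).
\end{equation}

\smallskip\noindent{\em The initial data.}
By \eqref{eq:extension}, $F^*\eta-\beta$ is a section over $U$ of the kernel of $d\colon\Iscr\Omega^1\to\Omega^2/\Iscr\Omega^2$. This kernel is coherent, so the section is a limit of regular ones. Adding these to $\beta$, we get a $1$-form over $A$ with limit $F^*\eta$. We denote it again by $\beta$, and put $\omega=d\beta$. Neither $\beta$ nor $d\beta$ has changed modulo $I$.

By Grauert's Oka principle (see \cite{Fo}), $\gamma$ is null-homotopic through holomorphic maps. If $U$ was chosen small enough, $\gamma$ is therefore a product of maps close to the identity. Each of these is a product of maps $1+t_iS_i$, where the $t_i$ are holomorphic functions and the $S_i$ form a basis of $\mathfrak{sp}(2n,\C)$ with $S_i^2=0$. Approximating the $t_i$ gives null-homotopic regular maps $\gamma_\nu\to\gamma$.

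By Lemma \ref{lem:ring}(a), the coframes $(\beta,\gamma_\nu\vartheta)$ along $X$ and their dual frames extend to forms and vector fields over $A$, with limits $(F^*\eta,dg)$ and \eqref{eq:limitframe}. The pairing matrix is the identity modulo $I\cap\cg$, so these fields form a frame. The Gram--Schmidt process needs only inverses of elements of $1+(I\cap\cg)$. It corrects the frame, modulo $I\cap\cg$, to a frame $e_0,e_j,f_j$ with the following properties: $\beta(e_0)=1$, $\omega(e_0,\cdot)=0$, and $e_1,\dots,e_n,f_1,\dots,f_n$ is a symplectic basis of $\ker\beta$ with $\omega(e_i,f_j)=\delta_{ij}$.

Call a frame {\em good} if it has these properties, its limit is \eqref{eq:limitframe}, and its symplectic transition matrix to the frame just constructed is null-homotopic on $X$ for almost all $\nu$. For $a\in A$ with $e_0a=0$, define $H_a\in\ker\beta$ by $\omega(H_a,\cdot)=da$.

\smallskip\noindent{\em The induction.}
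For $k=0,\dots,n$ we construct a good frame and $y_1,\dots,y_k\in A$, with limits $y_j^0$, such that:
\begin{enumerate}[\rm (I$_k$)]
\item $e_0y_j=0$ and $e_j=H_{y_j}$ for $1\le j\le k$; in particular $e_0,\dots,e_k$ commute;
\item $(e_0,\dots,e_k)$ is transversal;
\item $\dim\wh\Oscr_p/(I,y_1-y_1(p),\dots,y_k-y_k(p))\le n-k$ at all generalized points $p$.
\end{enumerate}
A Noetherian local ring has dimension at most $s$ if and only if, for some $r$, its quotient by $\mg^{r+1}$ has length less than $\binom{r+s+1}{r}$. So (III$_k$) at $p$, like finiteness of the colength at $p$, says that one of countably many minors is nonzero. These minors are differential polynomials in the data.

Let $k=0$. The ideals $I+(e_0I)+\dots+(e_0^jI)$ depend only on $e_0$ modulo $I$, so they do not depend on $\nu$. The orbit of $e_0$ through a common zero of all of them would give a disk in $X$ on which $\theta$ vanishes. This is excluded by Definition \ref{def:formal}(c). By the Noetherian property, or by relative compactness, one of these ideals is the unit ideal. This gives (II$_0$). For the same reason, finitely many of the above minors certify $\dim X\le n$ at all points, which gives (III$_0$).

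Assume now that the data are given for some $k<n$. Put
\[
\Gscr=\{\zeta\in\ker\beta:\zeta y_1=\dots=\zeta y_k=0\}=\langle e_1,\dots,e_n,f_{k+1},\dots,f_n\rangle .
\]
The operators $D_j=[e_j,\cdot]$, $0\le j\le k$, make $\Gscr$ a module and are compatible with $\omega$. Eichler transformations built from elements of $\Gscr$ fix $e_0,\dots,e_k$. The limits of $e_{k+1}$ and $f_{k+1}$ are flat.

\smallskip\noindent{\em Step 1: making $e_{k+1}$ flat.}
Take the ideals $\ag_i$ from Lemma \ref{lem:strata}. We show, by descending induction on $i$, that for every $m$ there is a good frame with the same $e_0,\dots,e_k$ and with $D_je_{k+1}\in\ag_i^m\Gscr$ for all $j$. This is trivial for $i=l$.

Take such a frame for $i+1$ and a very large exponent, and write $v=e_{k+1}$, $w=f_{k+1}$. Lemma \ref{lem:cross} gives $v'\equiv v$ mod $(\ag_i\cap\cg)\Gscr$ with $D_jv'\in\ag_i^m\Gscr$. Put
\[
c=\omega(v',w),\qquad c'=\sum_{j=0}^m(1-c)^j,\qquad v''=c'v'+(1-cc')v .
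\]
Then $1-cc'\in\ag_i^{m+1}$ and $\omega(v'',w)=1$. Apply to the frame the Eichler transformation \eqref{eq:eichler} which takes $v$ to $v''$ and fixes $w$. Then apply, in the plane with basis $v'',w$, the matrix
\[
\begin{pmatrix}1&0\\-c'&1\end{pmatrix}
\begin{pmatrix}1&c-1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
Both maps are null-homotopic and have limit $1$, so the new frame is good. Its vector $e_{k+1}$ is $cv''+(1-cc')w$, which is congruent to $v'$ modulo $\ag_i^{m+1}\Gscr$. This completes the induction. By the case $i=0$ and the diagonal argument, we may assume that $e_{k+1}$ is flat.

\smallskip\noindent{\em The formal picture.}
Fix a generalized point $p$, and put $s=n-k$. Choose formal coordinates
\[
t_0,\dots,t_k,\qquad y_1-y_1(p),\dots,y_k-y_k(p),\qquad w=(w_1,\dots,w_{2s})
\]
with $e_j=\partial/\partial t_j$. On the level set of $y_1,\dots,y_k$ through $p$, the form $\omega$, flat functions and flat elements of $\Gscr$ descend to the $w$-space. We denote the results by bars. The form $\bar\omega$ is symplectic.

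By (II$_k$), the ring in (III$_k$) is a finite $\K[[w]]$-module. Its support $Z$ has dimension at most $s<2s$, so it is annihilated by some $h\ne0$. If $\zeta\in\Gscr\otimes\wh\Oscr_p$ is flat and $h$ is nonzero on the trajectory of $\bar\zeta$ through $0$, then $(e_0,\dots,e_k,\zeta)$ has finite colength at $p$.

\smallskip\noindent{\em Step 2: a transversal conjugate field.}
The set $M=\{\zeta\in\Gscr:\omega(e_{k+1},\zeta)=0\}$ is a module, and $D_jf_{k+1}\in\cg M$. By Proposition \ref{pr:poincare}(a) there is a flat $\xi\in f_{k+1}+\cg M$. We claim that the flat formal $\zeta\in M\otimes\wh\Oscr_p$ for which $h$ vanishes on the trajectory of $\bar\xi+\bar\zeta$ form a thin set.

Choose $w_1$ with $dw_1=\bar\omega(\bar e_{k+1},\cdot)$ at $0$. Then the trajectory is a graph over the $w_1$-axis, and its coefficients are polynomials in the jets of $\zeta$. Add $w_1^{j-1}\zeta'$ to $\zeta$, with $\zeta'$ flat. This leaves the coefficients of order less than $j$ unchanged. It changes the $j$-th one by $\bar\zeta'(0)/j$, which is an arbitrary vector in $\ker dw_1$. So the map from jets of $\zeta$ to jets of arcs is a submersion, and the claim follows from Lemma \ref{lem:arcs}.

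By Lemma \ref{lem:generic}, after adding a flat element of $\cg M$ to $\xi$, the system $(e_0,\dots,e_k,\xi)$ has bounded colength at all generalized points. The leaves of its limit lie in the fibres of the Lagrangian projection $(y_1^0,\dots,y_k^0,x^0_{k+1},y^0_{k+2},\dots,y^0_n)$. Hence the system is transversal by $(*)$.

\smallskip\noindent{\em Step 3: the next coordinate.}
Take any element of $A$ with limit $y^0_{k+1}$, and correct it by Proposition \ref{pr:poincare}(a) for the system $(e_0,\dots,e_k,\xi)$. We get $a\in A$ with the same limit and
\[
e_0a=\dots=e_ka=0,\qquad \xi a=1 .
\]
We seek $y_{k+1}=a+b$, where $b\in\cg$ is flat for this system. At $p$, the formal function $\bar b$ ranges over all first integrals of $\bar\xi$. We check that two sets of such $b$ are thin.

The first set consists of those $b$ for which $h$ vanishes on the trajectory of $\bar H=H_{\bar a+\bar b}$. Choose for $w_1$ a first integral of $\bar\xi$ with $dw_1=\bar\omega(\cdot,\bar\xi)$ at $0$. Then $dw_1(\bar H)=1$ at $0$, so the trajectory is again a graph. Add $w_1^{j-1}\varphi$ to $\bar b$, where $\varphi$ is a first integral with $\varphi(0)=0$. The coefficients of order less than $j$ are unchanged, and the $j$-th one changes by
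\[
\tfrac1jH_{\varphi+(j-1)\lambda w_1}(0),\qquad\text{where }\lambda=d\varphi_0(\bar H).
\]
The map $d\varphi_0\mapsto d\varphi_0+(j-1)\lambda\,dw_1$ is an automorphism of the annihilator of $\bar\xi(0)$. So this change is an arbitrary vector in $\ker dw_1$, and Lemma \ref{lem:arcs} applies as in Step 2.

The second set consists of those $b$ for which $\bar a+\bar b$ is constant on some $s$-dimensional component of $Z$. Choose a nonconstant formal arc $c$ in each such component. By Step 2, $c$ does not lie in the trajectory of $\bar\xi$. Hence $\varphi\circ c\ne0$ for some first integral $\varphi$ with $\varphi(0)=0$. The powers of $\varphi$ show that constancy of $(\bar a+\bar b)\circ c$ is an affine condition of infinite codimension. So this set is thin too.

Apply Lemma \ref{lem:generic} to the products of a minor expressing finite colength and a minor expressing (III$_{k+1}$). We obtain $y_{k+1}$ such that (III$_{k+1}$) holds and $(e_0,\dots,e_k,H_{y_{k+1}})$ has bounded colength at all generalized points. The leaves of the limit lie in the fibres of $y^0$, so this system is transversal by $(*)$.

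Finally, $H_{y_{k+1}}\in\Gscr$ has the same limit as $e_{k+1}$, and $\omega(H_{y_{k+1}},\xi)=\omega(e_{k+1},\xi)=1$. The Eichler transformation which takes $e_{k+1}$ to $H_{y_{k+1}}$ and fixes $\xi$ produces a good frame satisfying (I$_{k+1}$). The induction is complete.

\smallskip\noindent{\em Conclusion.}
For $k=n$, Proposition \ref{pr:poincare}(a) gives $z\in A$ with limit $z^0$ such that $e_0z=1$ and $e_1z=\dots=e_nz=0$. Put $x_j=-f_jz$; its limit is $x_j^0$. Evaluation on the frame shows that
\[
\beta=dz+\sum_jx_j\,dy_j .
\]
Thus $\omega=\sum_jdx_j\wedge dy_j$. Consequently $e_0x_j=0$, $e_ix_j=\delta_{ij}$, and the matrix $(f_ix_j)$ is symmetric. So $(dx,dy)$ differs from the coframe dual to the $e_j,f_j$ by a unipotent block triangular symplectic matrix, which is null-homotopic. For almost all $\nu$, the restriction of $(x_\nu,y_\nu,z_\nu)$ to $X$ is therefore an admissible regular solution. These solutions converge to $F$ on $X\cap U$. \qed

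\section{Approximation by proper embeddings}\label{sec:proper}

\subsection{Basic functions}\label{ss:basic}
Let $F$ be an admissible solution such that $y$ has discrete fibres. In the affine case we assume that $F$ is regular on $X$. In the Stein case we work on the intersection of $X$ with an open ball in the $u$-space, near whose closure these assumptions hold.

Embed $X$ as the graph of $y$ in the $(u,y)$-space, with ideal $I$. The fields $\partial/\partial u_i$ are transversal, since the fibres of $y$ have bounded multiplicity. Call a regular function $b(u,y)$ {\em basic} if all $\partial b/\partial u_i$ lie in $I^2$. Basic functions form a ring containing $\C[y]$. By Proposition \ref{pr:poincare}(b), there is a differential operator $P$ which takes all regular functions to basic ones and fixes all germs depending on $y$ alone.

For basic $b$, the identities $db=\nabla_yb\cdot dy$ and $d\nabla_yb=(\nabla_y^2b)\,dy$ hold in $\Omega_X^1$. Hence
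\begin{equation}\label{eq:move}
F_b=(x+\nabla_yb,\ y,\ z-b)
\end{equation}
is again an admissible solution.

\begin{lemma}\label{lem:inj}
There is a finite dimensional space $E$ of basic functions such that, for every basic $b_0$, the map $F_{b_0+b}$ is injective for almost every $b\in E$.
\end{lemma}

\begin{proof}
Let $r$ be the order of $P$, and let $E$ be the image under $P$ of the polynomials of degree at most $2r+3$. Let $p\ne q$ be points of $X$. Such a polynomial can have zero $(r+1)$-jet at $q$ and, at $p$, the $(r+1)$-jet of any affine function of $y$. So $F_{b_0+b}(p)=F_{b_0+b}(q)$ imposes $n+1$ independent affine conditions on $b$. Only pairs with $y(p)=y(q)$ matter, and they form a set of dimension at most $d<n+1$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main} in the affine case}
By Theorem \ref{th:runge} and Lemma \ref{lem:discrete}, we may assume that $F$ is as in Subsection \ref{ss:basic}. For a polynomial $\varphi$ and $N>\operatorname{ord}P$ we have
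\[
\sum_{j=0}^N(-1)^j\binom Nj\varphi^{N-j}P(\varphi^j)=0 .
\]
Since $P1=1$, this is a monic equation for $\varphi$ over the basic functions. So finitely many basic functions $b_1,\dots,b_q$ define a finite map $X\to\C^q$.

Resolve the singularities of the reduction of $X$. Compactify the resolution by a simple normal crossing divisor, so that this map extends to a morphism to $\mathbb{CP}^q$. Let $b_0$ be a generic polynomial of degree $m$ in $b_1,\dots,b_q$. Near a boundary point, where the divisor is $t_1\cdots t_r=0$, we have $b_0=\sigma t^{-m\kappa}$. Here $\sigma$ is holomorphic, and all $\kappa_i\ge1$ because the map is proper. Thus
\[
db_0=t^{-m\kappa}\Big(d\sigma-m\sigma\sum_i\kappa_i\frac{dt_i}{t_i}\Big).
\]
By Bertini's theorem, $\{\sigma=0\}$ is transverse to the strata of the divisor. So the logarithmic form in parentheses does not vanish at the point.

The poles of $x$, of $dy$, and of $\nabla_yb$ for $b\in E$ have orders independent of $m$. Since $db_0=\nabla_yb_0\cdot dy$, it follows for large $m$ that the $x$-component of $F_{\epsilon b_0+b}$ is proper for all $\epsilon\ne0$ and $b\in E$. By Lemma \ref{lem:inj}, we may therefore assume that $F$ is an injective immersion with $g$ finite. In particular, $F$ is a closed embedding.

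It remains to arrange (ii). The group $\Sp(2n,\C)$ is transitive on $\mathbb{CP}^{2n-1}$. After a generic linear symplectic map close to the identity, no $d$ of the $y_j$ have a common zero on the part at infinity of $g(X)$. Then $y$ is finite, and the same holds for the part at infinity $C\subset\mathbb{CP}^{n-1}$ of $y(X)$.

Apply the shear \eqref{eq:shear} with a small generic homogeneous $\Pi$, of degree so high that $x$ and $z$ are $o(|y|^{\deg\Pi-1})$ on $X$. It suffices to show that no $d$ of the forms $y_j$, $\partial_j\Pi$, $\Pi$ have a common zero on $C$. If $i$ of them are among the $y_j$, these cut out a subset of $C$ of dimension less than $d-i$. At a point $y$, the other $d-i$ forms impose independent linear conditions on $\Pi$, with one exception. The exception occurs when they are $\Pi$ and the $\partial_j\Pi$ for $j$ in a set $T$ which contains the support of $y$. Such points form a set of dimension less than $|T|$, and at each of them there are still $|T|$ independent conditions. So a generic $\Pi$ has the required property. \qed

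\subsection{Proof of Theorem \ref{th:main} in the Stein case}
We follow the scheme of Bishop \cite{Bi} and Narasimhan \cite{Na}. Exhaust $X$ by its intersections $K_0\subset K_1\subset\cdots$ with concentric closed balls of strictly increasing radii, the first of which contains $K$ in its interior. Let $\Gamma_j$ be the intersection of $X$ with the $j$-th sphere.

Using Legendre maps and renumbering, we may assume that the prescribed components are, up to sign, $\wh y=(y_1,\dots,y_d)$ and a function $\ell$. Here $\ell$ is either some $x_i$, or $z$ plus a polynomial in $(x,y)$.

\begin{lemma}\label{lem:large}
For any $r>0$, an admissible solution near $K_{j+1}$ can be approximated on $K_j$ by admissible solutions near $K_{j+1}$ with $|\wh y|>r$ on $\Gamma_{j+1}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:discrete}, assume that $x$ has discrete fibres. We use Subsection \ref{ss:basic} with the roles of $x$ and $y$ exchanged, so that a basic function $b(u,x)$ changes $y$ to $y+\nabla_xb$. Apply $P$ to functions which are close to $0$ near $K_j$ and close to $2$ near a point of $\Gamma_{j+1}$. This gives basic functions $b_1,\dots,b_q$ such that $\rho=\max_i|b_i|$ is less than $1$ on $K_j$ and greater than $1$ on $\Gamma_{j+1}$. Put
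\[
b=\sum_ib_i^N\lambda_i(x),
\]
where the $\lambda_i$ are affine functions whose coefficients are independent and uniformly distributed in the unit disk. Then $b\to0$ near $K_j$ as $N\to\infty$.

Let $\Phi$ consist of the first $d$ components of $\rho^{-N}(y+\nabla_xb)$. Its Lipschitz constant on $\Gamma_{j+1}$ is $O(N^2)$. Let $p\in\Gamma_{j+1}$, and choose $i$ with $|b_i(p)|=\rho(p)$. Adding $c\cdot(x-x(p))$ to $\lambda_i$ changes $\Phi(p)$ by a unimodular multiple of $(c_1,\dots,c_d)$. Hence the probability that $|\Phi(p)|\le2\epsilon$ is $O(\epsilon^{2d})$, uniformly in $p$ and $N$.

The set $\Gamma_{j+1}$ is compact and semianalytic, of real dimension at most $2d-1$. So it has a net of $O((N^2/\epsilon)^{2d-1})$ points which is so fine that $|\Phi|>2\epsilon$ on the net implies $|\Phi|>\epsilon$ on $\Gamma_{j+1}$. For $\epsilon=N^{-4d}$, the probability of failure on the net is $O(N^{-2})$. For large $N$ we can thus achieve $|\wh y|>N^{-4d}\rho^N>r$ on $\Gamma_{j+1}$.
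\end{proof}

We construct admissible solutions $F_j$ near $K_j$ and increasing numbers $r_j\ge j$ such that
\begin{equation}\label{eq:levels}
|\wh y|<r_j\ \text{ on }K_{j-1},\qquad|\wh y|>r_j\ \text{ on }\Gamma_j .
\end{equation}
Theorem \ref{th:runge} and Lemma \ref{lem:large} give $F_1$ close to $F$ on $K$.

Given $F_j$, choose $r_{j+1}>r_j+1$ larger than $\max_{K_j}|\wh y|$. The same two results and Lemma \ref{lem:discrete} give an admissible solution near $K_{j+1}$ with the following properties: it is close to $F_j$ on $K_j$, it satisfies \eqref{eq:levels} for $j$ and $j+1$, and its $y$-component has discrete fibres. The holomorphically convex set $K_{j+1}\cap\{|\wh y|\le r_j\}$ avoids $\Gamma_j$. It is therefore a disjoint union of compact sets $L\subset K_j$ and $L'\subset K_{j+1}\setminus K_j$, and $L$ is a neighborhood of $K_{j-1}$.

By the Oka--Weil theorem and the operator $P$, there is a basic function $b$ which is close to $0$ near $L$, and close near $L'$ to a large multiple of $y_i$ (if $\ell=x_i$) or to a large constant (otherwise). The modification \eqref{eq:move} keeps $\wh y$, is small on $L$, and makes $|\ell|>r_j$ on $L'$. After a further small modification by Lemma \ref{lem:inj}, we obtain $F_{j+1}$ which is injective near $K_{j+1}$ and satisfies
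\begin{equation}\label{eq:shell}
\max(|\wh y|,|\ell|)>r_j\quad\text{on }\Gamma_j\cup(K_{j+1}\setminus K_j).
\end{equation}

This inequality survives the next step. Indeed, on $K_{j+1}$ that step changes $\wh y$ little, and it changes $\ell$ little wherever $|\wh y|\le r_{j+1}$. All later steps are small on $K_{j+1}$. If the approximations are close enough, the $F_j$ therefore converge to an injective immersion $\wt F$ with $\wt F^*\eta=\alpha$ which satisfies \eqref{eq:shell} for all $j$. Then $(\wh y,\ell)$ is proper, and $\wt F$ is a proper embedding. \qed

\section{Existence of formal solutions}\label{sec:formal}

\begin{proof}[Proof of Corollary \ref{co:curves}]
Let $F$ be the given immersion. We may assume that it is defined on a Stein Runge neighborhood $U$ of $K$ whose singular points all lie in $K$. Choose a local Legendrian embedding at each of the other singular points of $X$. The pullbacks of $\eta$ are torsion forms, and together they define a regular torsion section $\alpha$ of $\Omega^1_X$.

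Choose a regular $2n$-tuple $\theta$ which approximates $dg$ near $K$ and agrees to high order, at each singular point, with the differential of the Lagrange projection given there. Since $2n>1$, a generic such $\theta$ has no zeros on the regular locus. The sheaf $\Omega^2_X$ is supported at the singular points and has stalks of finite length. Hence $\theta$ is a formal solution.

It remains to see that $F$ is admissible. On the normalization of $U$, write $dg=v\tau$ and $\theta=v'\tau$, where $\tau$ is a holomorphic $1$-form without zeros. Independently of $\theta$, fix a meromorphic vector $w$ with $\omega_0(v,w)=1$ and with poles only over the singular points. Then $c=\omega_0(v',w)$ is close to $1$ near $K$.

Let $\gamma$ be the Eichler transformation which takes $v$ to $v'/c$ and fixes $w$, followed by $\operatorname{diag}(c,1/c)$ in the plane with basis $v'/c,w$. Then $\gamma v=v'$. Moreover, $\gamma-1$ is small and vanishes to high order over the singular points. So $\gamma$ is a null-homotopic holomorphic map on a neighborhood of $K$ in $X$. The tuple $\gamma\,dg-\theta$ is torsion and vanishes to high order, hence it is zero by the Artin--Rees lemma. Now apply Theorem \ref{th:main}.
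\end{proof}

\begin{proof}[Proof of Corollary \ref{co:bound}]
Write $d\alpha=\sum_i\phi_i\wedge du_i$. After adding zero forms, this gives a formal solution $\theta$ with $2N$ components, for some $N\ge n$, which generate $\Omega^1_X$. We show that if $N>n$, then $N$ can be lowered by one.

Let $\Kscr$ be the kernel of the epimorphism $\Oscr_X^{2N}\to\Omega^1_X$, $v\mapsto\omega_0(v,\theta)$. The values of $\Kscr$ at $p$ form the symplectic orthogonal of $\theta(T_pX)$. For $p\in X_k\setminus X_{k+1}$, the form $\omega_0$ has rank $2N-2k>\dim X_k$ on this space. Finitely many sections of $\Kscr$ span all these spaces, and a generic linear combination $v$ of them lies nowhere in the radical. Hence $\omega_0(v,w)=1$ for some section $w$ of $\Kscr$.

Since $\dim X<2N-1$, some constant vector $v'$ is nowhere parallel to $v$. So there is a regular $w'$ with $\omega_0(v,w')=\omega_0(v',w')=1$, and an Eichler transformation takes $v$ to $v'$. A second one, fixing $v'$, makes $w$ constant as well. We may therefore assume that $v,w$ is the last pair of the standard symplectic basis. Then $\phi_N=\psi_N=0$, and we delete these two components. When $N=n$, Theorem \ref{th:main} applies.
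\end{proof}

\begin{remark}\label{rem:top}
Let $X$ be a manifold, and assume that $\theta$ and $dg$ are injective on $TX$. Then a solution $F$ is admissible near $K$ if and only if $dg$ is homotopic to $\theta$ near $K$ through continuous complex linear monomorphisms $TX\to\C^{2n}$ which induce $d\alpha$. Necessity is clear. For sufficiency, note that $\Sp(2n,\C)$ acts transitively on such monomorphisms at each point, by Witt's theorem. So the homotopy lifts, and it gives a continuous null-homotopic $\gamma$ with $dg=\gamma\theta$. The pointwise solutions $\gamma$ of this equation form a holomorphic submersion, with a dominating fibre spray obtained by exponentiating the Lie algebras of the stabilizers. By Gromov's Oka principle for such submersions (see \cite[Chapter 6]{Fo}), $\gamma$ is homotopic to a holomorphic solution. In this case the hypothesis on $F$ in Theorem \ref{th:main} is therefore purely topological.
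\end{remark}

\end{document}
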